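# A short proof of the Erdős–Hajnal conjecture for six-vertex tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Choromanski and Chudnovsky proved that every six-vertex tournament, with one possible exception, has the Erdős–Hajnal property. Nguyen, Scott and Seymour removed the exception using their theorem on graphs of bounded VC-dimension. We give a short, self-contained proof for all six-vertex tournaments, based on comparing two nested random samples. It uses no regularity lemma, no iterative sparsification and no classification of small tournaments.

## 1. Introduction

Write $\operatorname{tr}(T)$ for the largest size of a transitive set of vertices in a tournament $T$. A tournament is *$H$-free* if it has no subtournament isomorphic to $H$. We say that $H$ has the *Erdős–Hajnal property* if there is $\varepsilon>0$ such that $\operatorname{tr}(T)\ge |T|^{\varepsilon}$ for every $H$-free tournament $T$. Alon, Pach and Solymosi [1] showed that the Erdős–Hajnal conjecture is equivalent to the statement that every tournament has this property.

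**Theorem 1.** *Every six-vertex tournament has the Erdős–Hajnal property.*

### Previous proofs

Berger, Choromanski and Chudnovsky [3] proved Theorem 1 for all but one six-vertex tournament, which they call $K_6$. They use the substitution theorem of [1], and the theorems of [2] on galaxies and five-vertex tournaments, proved there with the regularity lemma. They then classify the six-vertex tournaments and treat two special cases separately. Chudnovsky, Scott, Seymour and Spirkl [4] later proved a stronger property for all but three six-vertex tournaments, again with a case analysis.

Nguyen, Scott and Seymour [8] proved Theorem 1 in full. They showed that graphs of bounded VC-dimension have cliques or stable sets of polynomial size, as conjectured by Fox, Pach and Suk [5]. They deduced the Erdős–Hajnal property for every tournament that is a union of two transitive sets. Their proof has five stages:

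1. obtain nearly homogeneous blocks from the ultra-strong regularity lemma [5, 6];
2. pass to a sparse or dense subgraph by Rödl's theorem;
3. either improve the density or build a complete or anticomplete sequence of blocks, one block at a time;
4. iterate the improvement ("iterative sparsification");
5. finish by an induction on cographs.

Sun, Wang and Zeng [12] refined this method to obtain the exponent $(Cd)^{-d}$ for VC-dimension $d$. They also use ultra-strong regularity and iterative sparsification.

### What is new

The contribution of this paper is the proof. We replace the five stages above with one sampling argument, carried out directly in the tournament. It gives the following theorem, whose exponent has the same form as that of [12]. The term *dimension* is defined in Section 2.

**Theorem 2.** *Let $e_0=1$, and $e_d=16(d+2)\,e_{d-1}$ for $d\ge1$. Every tournament $T$ of dimension at most $d$ satisfies $|T|\le \operatorname{tr}(T)^{e_d}$.*

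The tools are the union bound, Markov's inequality and the Sauer–Shelah lemma, whose short proof we include.

Two ideas come from [8]: the reduction to bounded VC-dimension, and the observation that the dimension drops among blocks on which one vertex is mixed. Our version of dimension is the external VC-dimension, used for the induction in [12]. The new ingredients are to take as blocks the *cells* of a random sample (Section 3), and to descend from large samples to small ones (Section 4).

## 2. Reduction to bounded dimension

We identify a set of vertices with the subtournament it induces. If there is an edge from $u$ to $v$, we write $u\to v$ and say that $u$ *beats* $v$. For a vertex $v\notin S$, the *trace* of $v$ on $S$ is the set of vertices of $S$ that $v$ beats.

A set $S$ is *shattered* in $T$ if every subset of $S$ is the trace on $S$ of some vertex outside $S$. Subsets of shattered sets are shattered. We say that $T$ has *dimension at most $d$* if no set of more than $d$ vertices is shattered in $T$. This property passes to subtournaments.

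The three lemmas in this section are known; see [7], [8] and [10, 11], respectively. We prove them for completeness.

**Lemma 3.** *Every six-vertex tournament can be partitioned into two transitive triples.*

*Proof.* A transitive triple consists of a vertex and two of its out-neighbours. The six out-degrees $k_v$ sum to $15$, and $\binom k2\ge 2k-3$ for every integer $k\ge0$. So there are $\sum_v\binom{k_v}{2}\ge 30-18=12$ transitive triples. The twenty triples form ten complementary pairs, so both members of some pair are transitive. ∎

**Lemma 4.** *If $H$ can be partitioned into two nonempty transitive sets $A$ and $B$, then there is $d$ such that every $H$-free tournament has dimension at most $d$.*

*Proof.* Any $2^t$ vertices of a tournament include a transitive set of size $t$: choose a vertex, pass to the larger of its in- and out-neighbourhoods, and repeat.

List $A$ in transitive order as $a_1,\dots,a_k$. Put $m=2^{|B|}$ and $t=k2^m$. We show that a tournament with a shattered set of size $2^t$ contains $H$.

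Such a tournament has a transitive shattered set $S$ of size $t$. Cut $S$, in transitive order, into $k$ consecutive intervals of size $2^m$. Label the vertices of the $i$th interval $s_{i,J}$, where $J$ ranges over the subsets of $\{1,\dots,m\}$. Since $S$ is shattered, there are vertices $u_1,\dots,u_m\notin S$ such that
$$u_j\to s_{i,J}\quad\Longleftrightarrow\quad j\in J.$$
These $m$ vertices are distinct, so they include a transitive set of size $|B|$. Identify that set with $B$, respecting the transitive orders. Let $J(i)$ be the set of indices $j$ such that $u_j\in B$ and $u_j$ beats $a_i$ in $H$. Then $B$ together with $s_{1,J(1)},\dots,s_{k,J(k)}$ is a copy of $H$. ∎

Lemmas 3 and 4 show that Theorem 2 implies Theorem 1, with $\varepsilon=1/e_d$. It remains to prove Theorem 2.

**Lemma 5 (Sauer–Shelah).** *If $T$ has dimension at most $d$ and $Z\subseteq V(T)$, then the vertices outside $Z$ have at most $(|Z|+1)^d$ distinct traces on $Z$.*

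*Proof* (following Pajor [9]). Say that a family $\mathcal F$ of subsets of $Z$ *shatters* $S$ if every subset of $S$ equals $F\cap S$ for some $F\in\mathcal F$. We show by induction that $\mathcal F$ shatters at least $|\mathcal F|$ sets. This is clear if $|\mathcal F|\le1$.

Otherwise, choose $z$ lying in some but not all members, and divide $\mathcal F$ into the members that contain $z$ and those that do not. Neither subfamily shatters a set containing $z$. A set shattered by either subfamily is shattered by $\mathcal F$. If $S$ is shattered by both, then $\mathcal F$ also shatters $S\cup\{z\}$. This completes the induction.

The family of traces shatters only sets of size at most $d$, and $Z$ has at most $(|Z|+1)^d$ such subsets. ∎

## 3. Cells

Fix a tournament $T$ and a set $R\subseteq V(T)$. For $b\in R$, the *cell* $C(b)$ is the set of vertices outside $R\setminus\{b\}$ that have the same trace on $R\setminus\{b\}$ as $b$. Thus $C(b)$ consists of the vertices that could replace $b$ in $R$, and $C(b)\cap R=\{b\}$.

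A vertex $x$ is *mixed* on a set $C$ if $x\notin C$ and $x$ has both an in-neighbour and an out-neighbour in $C$. We say that $x$ *disturbs* $C$ if $x\in C$ or $x$ is mixed on $C$.

**Lemma 6.** *Suppose that $T$ has dimension at most $d$, where $d\ge1$, and let $x\in V(T)$. Then:*

*(a) $x\in C(b)$ for at most two vertices $b\in R$;*

*(b) the subtournament $M=\{b\in R: x\text{ is mixed on }C(b)\}$ has dimension at most $d-1$.*

*Proof.* (a) If $x\in C(b)\cap C(b')$ and $b\to b'$, then $x\to b'$ and $b\to x$. So $x$ beats exactly one of $b,b'$. This cannot hold for all three pairs in a triple.

(b) Note that $x\notin M$, because $b\in C(b)$ for every $b\in R$. Let $S$ be shattered in $M$. Given $S'\subseteq S$, choose $b\in M\setminus S$ with trace $S'$ on $S$. Since $S\subseteq R\setminus\{b\}$, every vertex of $C(b)$ lies outside $S$ and has trace $S'$ on $S$.

Since $x$ is mixed on $C(b)$, some vertex of $C(b)$ beats $x$ and another is beaten by $x$. Their traces on $S\cup\{x\}$ are $S'\cup\{x\}$ and $S'$. Hence $S\cup\{x\}$ is shattered in $T$, and $|S|\le d-1$. ∎

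Now let $Q$ be a nonempty subset of $R$. For $b\in Q$, define
$$D(b)=\{x\in C(b):\ x\text{ disturbs no }C(b')\text{ with }b'\in Q\setminus\{b\}\}.$$
The cells here are still taken with respect to $R$.

**Lemma 7.** $\displaystyle \operatorname{tr}(T)\ \ge\ \operatorname{tr}(Q)\cdot\min_{b\in Q}\operatorname{tr}(D(b)).$

*Proof.* The sets $D(b)$ are pairwise disjoint, since a vertex disturbs every cell containing it.

Suppose that $b\to b'$ in $Q$, and let $x\in D(b)$. Since $x\in C(b)$, it beats $b'$. Since $b'\in C(b')$ and $x$ does not disturb $C(b')$, it beats all of $C(b')$. Thus every vertex of $D(b)$ beats every vertex of $D(b')$.

Take a largest transitive subset of $Q$, and replace each of its vertices $b$ by a largest transitive subset of $D(b)$. The resulting set is transitive. ∎

## 4. Proof of Theorem 2

The idea is as follows. If a random sample $R$ has no large transitive subset, then Lemma 6 and induction show that each vertex disturbs few cells. So, for a smaller sample $Q\subseteq R$, the sets $D(b)$ are usually large. In a minimal counterexample, Lemma 7 then prevents $Q$ from having a large transitive subset. Descending to samples of constant size gives a contradiction.

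We use induction on $d$. If $d=0$, then no vertex has both an in-neighbour and an out-neighbour, so $T$ is transitive and the theorem holds.

Let $d\ge1$, and put $K=e_{d-1}$ and $L=e_d=16(d+2)K$. Suppose that $T$ is a counterexample of dimension at most $d$ with as few vertices as possible, and let $n=|T|$. Then
$$\operatorname{tr}(T)^L<n,\qquad\text{and}\qquad \operatorname{tr}(X)^L\ge|X|\ \text{ for every }X\subsetneq V(T).\tag{1}$$
Clearly $n\ge2$, so $\operatorname{tr}(T)\ge2$ and $n>2^L>16$.

Call a set $X\subseteq V(T)$ *good* if $\operatorname{tr}(X)^{4K}\ge|X|$, and *bad* otherwise. We note two facts.

- Every set of size $16$ is good, because $2^{4K}\ge16$.
- Every set $X$ with $|X|^4\ge n$ is bad. Otherwise $\operatorname{tr}(T)^L\ge\operatorname{tr}(X)^{16K}\ge|X|^4\ge n$, contrary to (1).

Let $v_1,\dots,v_n$ be a uniformly random ordering of $V(T)$, and write $V_j=\{v_1,\dots,v_j\}$.

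**Claim.** *If $q\ge2$ is an integer and $r=q^4\le n$, then*
$$\Pr(V_q\text{ is good and }V_r\text{ is bad})\le 4/q.$$

*Proof.* Put $Q=V_q$ and $R=V_r$, and define $C(b)$ and $D(b)$ as in Section 3. Let $w=n/r^{d+2}$.

Suppose that $Q$ is good and $|D(b)|\ge w$ for every $b\in Q$. Each $D(b)$ is a proper subset of $V(T)$, so Lemma 7 and (1) give
$$\operatorname{tr}(T)^L\ \ge\ \operatorname{tr}(Q)^L\,w\ \ge\ q^{4(d+2)}\,w\ =\ n,$$
a contradiction. Hence, whenever $Q$ is good, some $b\in Q$ has $|D(b)|<w$. By symmetry and the union bound, it suffices to prove for $b=v_1$ that
$$\Pr\big(R\text{ is bad and }|D(b)|<w\big)\le 4/q^2.\tag{2}$$
The event in (2) implies one of the following two events.

*Event 1: $|C(b)|<2w$.*

Condition on the set $Z=R\setminus\{b\}$. Then $b$ is uniform among the $n-r+1\ge n/r$ vertices outside $Z$. By Lemma 5, their traces on $Z$ divide these vertices into at most $r^d$ classes, and $C(b)$ is the class containing $b$. At most $2wr^d$ vertices lie in classes of size less than $2w$. So Event 1 has probability at most
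$$\frac{2wr^d}{n/r}=\frac2r\le\frac2{q^2}.$$

*Event 2: $R$ is bad and $|C(b)\setminus D(b)|>|C(b)|/2$.*

Condition on $b$ and on the set $R$, and suppose that $R$ is bad. This fixes all the cells, while $Q\setminus\{b\}$ is a uniformly random $(q-1)$-subset of $R\setminus\{b\}$.

Fix $x\in C(b)$, and let $M$ be as in Lemma 6(b). By the induction hypothesis on $d$, and since $R$ is bad,
$$|M|\le\operatorname{tr}(M)^K\le\operatorname{tr}(R)^K<r^{1/4}=q.$$
So $x$ is mixed on $C(b')$ for at most $q-1$ vertices $b'$. By Lemma 6(a), it lies in $C(b')$ for at most one $b'\ne b$. Thus $x$ disturbs $C(b')$ for at most $q$ vertices $b'\in R\setminus\{b\}$. Each of these belongs to $Q$ with probability $(q-1)/(r-1)\le q/r$. Therefore
$$\Pr\big(x\notin D(b)\big)\le q^2/r=1/q^2.$$
The expected size of $C(b)\setminus D(b)$ is thus at most $|C(b)|/q^2$. By Markov's inequality, Event 2 has probability at most $2/q^2$.

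Adding the two bounds proves (2), and with it the Claim. ∎

Finally, let $q_1=16$ and $q_{i+1}=q_i^4$, and let $\ell$ be the largest index with $q_\ell\le n$. In every ordering, $V_{q_1}$ is good and $V_{q_\ell}$ is bad. So there is always an $i<\ell$ such that $V_{q_i}$ is good and $V_{q_{i+1}}$ is bad. The Claim now gives
$$1\ \le\ \sum_{1\le i<\ell}\frac4{q_i}\ \le\ \sum_{i\ge1}\frac4{16^i}\ =\ \frac4{15},$$
a contradiction. This proves Theorem 2, and hence Theorem 1. ∎

## 5. Remarks

The number six was used only in Lemma 3. The proof therefore covers every tournament that is a union of two transitive sets. We have not tried to optimise the exponent.

Theorem 2 also recovers the theorem of [8] for graphs. Let $G$ be a graph whose family of neighbourhoods shatters no set of more than $d$ vertices. Order $V(G)$, and form a tournament $T$ by directing edges backwards and non-edges forwards.

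The trace of a vertex $v\notin S$ on $S$ is determined by $N_G(v)\cap S$ and the position of $v$ relative to $S$. By the proof of Lemma 5, there are at most $(|S|+1)^{d+1}$ possibilities. This is less than $2^{|S|}$ for large $|S|$, so the dimension of $T$ is bounded in terms of $d$.

By Theorem 2, $T$ has a transitive set $X$ of size at least $|G|^{c}$, where $c>0$ depends only on $d$. Apply the Erdős–Szekeres monotone subsequence theorem to the transitive order and the original order of $X$. It gives at least $|X|^{1/2}$ vertices on which the two orders agree or are opposite. These vertices form a stable set or a clique of $G$.
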